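\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\title{Hook length biases and cores in general partition identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

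\begin{abstract}
We study hook lengths in a general family of partition classes defined by gap and congruence conditions. To each class we attach a non-negative function $\sigma$ on the circle. For every $t$, the number of hooks of length $t$ in a random member of the class is asymptotically normal, with mean given by the Fourier coefficients of $\sigma$. The size of the $t$-core has a weighted chi-square limit, whose weights are the values of $\sigma$ at the $t$-th roots of unity.

We deduce that every identity of Rogers--Ramanujan type has a hook length bias for infinitely many $t$. We find the direction of the bias for every $t$ in the identities of Rogers--Ramanujan, G\"ollnitz--Gordon, G\"ollnitz, Schur and Capparelli. We also show that, for large $n$, distinct partitions have larger $t$-cores on average than odd partitions exactly when $t\in\{2,4\}$. For $t=3$ the limit laws agree, and the odd partitions are ahead by $5/18$ of a box. These results answer questions of Ballantine, Burson, Craig, Folsom and Wen.
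\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The irreducible characters of the symmetric group $S_n$ are labeled by the partitions of $n$, and much about a character can be read from the hooks of its label. The hook lengths determine its degree, and for a prime $p$ the $p$-core determines its $p$-block \cite{JK}.

For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$, we write $|\lambda|$ for its size, $\ell(\lambda)$ for its length, $\lambda'$ for its conjugate, and $m_j=m_j(\lambda)$ for the multiplicity of the part $j$. The box $(i,j)$ of its Young diagram has \emph{hook length} $\lambda_i+\lambda'_j-i-j+1$. Let $H_t(\lambda)$ be the number of boxes with hook length $t$. Removing rim hooks of length $t$ for as long as possible leaves the \emph{$t$-core} $\core_t(\lambda)$. If $\CC$ is a set of partitions, let $\CC(n)$ consist of its members of size $n$, and put
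\[
H_t(\CC;n):=\sum_{\lambda\in\CC(n)}H_t(\lambda).
\]

Let $\OO$ and $\DD$ be the sets of partitions into odd parts and into distinct parts. Euler's identity $|\OO(n)|=|\DD(n)|$ shows that the two sets have equally many boxes. Their hook lengths, however, are distributed differently. Andrews \cite{AndBeck} proved that $H_1(\DD;n)\geq H_1(\OO;n)$. Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW} conjectured that for each $t\geq2$ the opposite inequality holds for large $n$, and they proved this for $t=2,3$. The general case was settled in \cite{CDH}.

\begin{theorem}[Craig--Dawsey--Han]\label{thm_CDH}
For every $t\geq2$, the ratio $H_t(\OO;n)/H_t(\DD;n)$ tends to a limit greater than $1$ as $n\to\infty$.
\end{theorem}

The last section of \cite{BBCFW} raises three broader questions. Do other identities, such as those of Rogers and Ramanujan, have hook length biases? How are hook statistics distributed in restricted classes of partitions? Are the $2$-cores and $3$-cores of distinct partitions larger on average than those of odd partitions?

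The first question has been studied one identity at a time, through explicit generating functions. Cossaboom \cite{Cos} compared self-conjugate partitions with partitions into distinct odd parts. Kim \cite{Kim} treated Glaisher's identity for $t\leq3$, and Barman, Deb and Ghorai \cite{BDG} treated the MacMahon--Andrews identity for $t\leq 3$. The closest work to ours is that of Dhar, Kim, Kim and Yee \cite{DKKY}, who settled $t=1,2$ for the first Rogers--Ramanujan identity and the first little G\"ollnitz identity.

As for the second question, $H_t$ is known to be asymptotically normal for unrestricted \cite{GOT}, self-conjugate \cite{COS} and doubled distinct \cite{CKKY} partitions. The size of the $t$-core of an unrestricted partition has a gamma limit law \cite{LP, AS}; see \cite{Ros} for the Plancherel measure. The results for these three classes rest on product formulas coming from the decomposition into core and quotient. That decomposition does not respect gap or congruence conditions.

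Here we answer all three questions, by a method that needs no closed form for a generating function. We say that $\lambda$ \emph{contains} $\mu$ if $m_j(\lambda)\geq m_j(\mu)$ for all $j$. We write $\mu+k$ for the result of adding $k$ to each part of $\mu$.

\begin{definition}\label{def_local}
A set $\CC$ of partitions is a \emph{local class} if there are a modulus $M_0$, a union $R\subseteq\mathbb N$ of residue classes modulo $M_0$, and finite sets $\mathcal F_0,\mathcal F$ of non-empty partitions with no part in $R$, such that the following hold.
\begin{itemize}
\item[(L1)] A partition lies in $\CC$ if and only if it contains no member of $\mathcal F_0$ and no $\mu+kM_0$ with $\mu\in\mathcal F$ and $k\geq0$.
\item[(L2)] The multiplicities of the parts outside $R$ are bounded on $\CC$.
\item[(L3)] No integer $d>1$ divides all sufficiently large $j$ with $(j)\in\CC$.
\end{itemize}
The parts in $R$ are called \emph{free}. We call $\CC$ a \emph{gap class} if $R=\emptyset$, and a \emph{congruence class} if it consists of all partitions into free parts. An \emph{identity of Rogers--Ramanujan type} is a pair $(\GG,\KK)$ of a gap class and a congruence class with $|\GG(n)|=|\KK(n)|$ for all $n$.
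\end{definition}

\begin{example}
The choice $M_0=1$, $\mathcal F=\{(1,1),(2,1)\}$, $\mathcal F_0=R=\emptyset$ gives the partitions whose parts differ by at least $2$. The identities of Euler, Glaisher and Gordon are of Rogers--Ramanujan type, and so are those in Table \ref{tab1} (see \cite{And, Sills}).
\end{example}

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|}\hline
Identity & Gap class $\GG$ & Parts in $\KK$\\ \hline
Rogers--Ramanujan I & gaps $\geq2$ & $1,4 \bmod 5$\\
Rogers--Ramanujan II & the same, with parts $\geq2$ & $2,3 \bmod 5$\\ \hline
G\"ollnitz--Gordon I & gaps $\geq2$, and $>2$ between even parts & $1,4,7\bmod 8$\\
G\"ollnitz--Gordon II & the same, with parts $\geq3$ & $3,4,5\bmod 8$\\ \hline
Little G\"ollnitz I & gaps $\geq2$, and $>2$ between odd parts & $1,5,6\bmod 8$\\
Little G\"ollnitz II & the same, with parts $\geq2$ & $2,3,7\bmod 8$\\ \hline
Schur & gaps $\geq3$, and $>3$ between multiples of $3$ & $1,5\bmod 6$\\ \hline
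Capparelli & parts $\geq2$, gaps $\geq2$, and gaps $\geq 4$ unless & $2,3,9,10\bmod 12$\\
 & the two parts sum to a multiple of $3$ & \\ \hline
\end{tabular}
\smallskip
\caption{Eight classical identities.}\label{tab1}
\end{table}

To each local class we attach a number $A>0$, defined in \eqref{def_A}, and a non-negative, even, integrable function $\sigma$ on $\mathbb R/2\pi\Z$, defined in \eqref{def_sigma}. We call $\sigma$ the \emph{hook spectrum} of the class, and we set
\begin{equation}\label{def_gamma}
\gamma_t=\gamma_t(\CC):=\frac1{2\pi}\int_{-\pi}^{\pi}(1-\cos t\theta)\,\sigma(\theta)\,d\theta>0 .
\end{equation}
Our main theorem says that this one function governs both hooks and cores.

\begin{theorem}\label{thm_main}
Let $\CC$ be a local class, let $\lambda$ be uniformly distributed on $\CC(n)$, and put $N:=\sqrt{n/A}$. The following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] There are constants $c>0$ and $b$ such that $|\CC(n)|\sim c\,n^{b}e^{2\sqrt{An}}$.
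\item[(ii)] For every $t\geq1$, the variable $(H_t(\lambda)-\gamma_tN)/\sqrt N$ converges in distribution to a centered normal variable of positive variance.
\item[(iii)] For every $t\geq2$, the variable $|\core_t(\lambda)|/N$ converges in distribution to
\[
\frac12\sum_{k=1}^{t-1}\sigma\Big(\frac{2\pi k}t\Big)\,\mathcal N_k^2,
\]
where the $\mathcal N_k$ are independent standard normal variables.
\end{itemize}
Any finitely many of these variables converge jointly, together with all moments, and the limits in {\rm(ii)} are independent of those in {\rm(iii)}. In particular, $H_t(\CC;n)\sim\gamma_tN\,|\CC(n)|$.
\end{theorem}

For unrestricted partitions $\sigma=1$, and we recover the limit laws for $H_t$ and for the $t$-core from \cite{GOT, LP, AS}. For the two sides of Euler's identity we will find that
\begin{equation}\label{eqn_sigmaEuler}
\sigma_\OO(\theta)=\frac\theta2\cot\frac\theta2,\qquad \sigma_\DD(\theta)=\frac{\arg(2+e^{i\theta})}{\sin\theta}\qquad(0<|\theta|\leq\pi),
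\end{equation}
where $\sigma_\DD(\pm\pi)=1$.

By (i), the two sides of an identity have the same constant $A$. Hence
\[
\lim_{n\to\infty}\frac{H_t(\KK;n)}{H_t(\GG;n)}=\frac{\gamma_t(\KK)}{\gamma_t(\GG)}.
\]
We use this to show that no identity of Rogers--Ramanujan type, known or unknown, is free of bias.

\begin{theorem}\label{thm_universal}
For every identity $(\GG,\KK)$ of Rogers--Ramanujan type, there is an infinite arithmetic progression of integers $t$ on which $\gamma_t(\KK)-\gamma_t(\GG)$ is non-zero and of constant sign.
\end{theorem}

For the classical identities we determine the sign for every $t$. The pattern of Euler's identity persists, with one exception.

\begin{theorem}\label{thm_classical}
For each identity in Table \ref{tab1}, the limit of $H_t(\KK;n)/H_t(\GG;n)$ is less than $1$ for $t=1$ and greater than $1$ for every $t\geq2$, except for the second G\"ollnitz--Gordon identity with $t=2$. In that case the limit is $7/(8\log(1+\sqrt2))=0.9927\ldots$.
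\end{theorem}

\begin{remark}
These biases hold for individual partitions as well as on average. If $\gamma_t(\KK)>\gamma_t(\GG)$, then by Theorem \ref{thm_main}(ii) \emph{every} bijection $\GG(n)\to\KK(n)$ increases $H_t$ for a proportion of the partitions that tends to $1$.
\end{remark}

Our last theorem answers the third question. The answer is yes for $2$-cores and no for $3$-cores.

\begin{theorem}\label{thm_cores}
Let $\Delta_t(n)$ be the average of $|\core_t(\lambda)|$ over $\OO(n)$ minus its average over $\DD(n)$. For $t\geq 2$ with $t\neq3$, the quotient $\Delta_t(n)/\sqrt n$ tends to a limit, which is negative for $t\in\{2,4\}$ and positive for $t\geq5$. For $t=3$, both averages are asymptotic to $\frac23\sqrt n$, and
\[
\lim_{n\to\infty}\Delta_3(n)=\frac5{18}.
\]
\end{theorem}

Several ideas in the proofs come from earlier work. Cutting a partition into blocks of part sizes is the basis of Andrews' theory of linked partition ideals \cite[Chapter 8]{And}. Kane and Rhoades \cite{KR} used products of slowly varying matrices to count partitions without sequences. We pass from random size to fixed size by Fristedt's conditioning \cite{Fri}, and we bound characteristic functions by conditional independence, in the manner of Dobrushin and Tirozzi \cite{DT}. Limit shapes under minimal gap conditions are studied in \cite{BY}.

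The paper is organized as follows. In Section \ref{sec_general} we prove a multivariate central limit theorem for local classes. In Section \ref{sec_spectrum} we construct $\sigma$ and prove Theorem \ref{thm_main}. Theorems \ref{thm_universal} and \ref{thm_classical} are proved in Section \ref{sec_RR}, and Theorem \ref{thm_cores} in Section \ref{sec_cores}. Section \ref{sec_further} lists some open questions.

\section{General asymptotics for local classes}\label{sec_general}

We fix a local class $\CC$ and an integer $L\geq2$. Implied constants, and positive constants denoted by $c$, may depend on both. The plan is to write the generating function of our statistics as a product of matrices, and then to follow the leading eigenvalue through the product.

\subsection{Hooks and cores as local statistics}\label{sec_local}
The \emph{row positions} $\lambda_i-i$ and the \emph{column positions} $j-1-\lambda'_j$, for $i,j\geq1$, together list every integer exactly once \cite[I.(1.7)]{Mac}. The boxes of $\lambda$ correspond to the pairs of a column position and a larger row position, and the hook length is the difference of the two. The positions of columns $j$ and $j+1$ differ by $1+m_j$. So each row and each column has at most one hook of length $t$, and column $j$ has one if and only if
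\begin{equation}\label{eqn_hookrule}
t\notin\{r+m_j+\dots+m_{j+r-1}\ :\ r\geq1\}.
\end{equation}
For a root of unity $\omega\neq1$, let $Z(\omega):=\sum_{i=1}^{\ell(\lambda)}\omega^{\lambda_i-i}$.

\begin{lemma}\label{lem_core}
With $h$ running over the hook lengths of $\lambda$, and $\omega$ over the $t$-th roots of unity other than $1$, we have
\[
|\core_t(\lambda)|=-\sum_\omega\sum_h\omega^h=\frac12\sum_\omega\Big(|Z(\omega)|^2+O_t(|Z(\omega)|)\Big).
\]
\end{lemma}

\begin{proof}
The first equality restates the formula $|\core_t(\lambda)|=|\lambda|-t\cdot\#\{h: t\mid h\}$ of \cite[2.7.40]{JK}. Put $\beta_i=\lambda_i-i+\ell$. The hook lengths in row $i$ are $1,\dots,\beta_i$, with the numbers $\beta_i-\beta_k$ for $i<k\leq \ell$ omitted. Thus
\[
\sum_h\omega^h=\frac{\omega}{1-\omega}\big(\ell-\omega^\ell Z(\omega)\big)-\sum_{i<k}\omega^{\beta_i-\beta_k}.
\]
The real part of $\omega/(1-\omega)$ is $-\frac12$, and that of the last sum is $\frac12(|Z(\omega)|^2-\ell)$. The terms in $\ell$ cancel when we take real parts.
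\end{proof}

Let $X(\lambda)$ be the real vector whose coordinates are $H_1,\dots,H_L$ and the real and imaginary parts of $Z(\omega)$, for $\omega^L=1$ and $\omega\neq1$.

Choose a common multiple $M$ of $M_0$ and $L$ that exceeds every part occurring in $\mathcal F_0\cup\mathcal F$. For $k\geq0$, \emph{block $k$} consists of the part sizes $kM+1,\dots,kM+M$. Each forbidden pattern fits in two adjacent blocks. So membership in $\CC$ is a condition on each pair of blocks $k+1,k$, and for $k\geq1$ this condition does not depend on $k$. We call the contents of two adjacent blocks \emph{compatible} if they satisfy it. A block with only free parts is compatible with every possible neighbor.

Call $j>M$ \emph{allowed} if $(j)\in\CC$. The indicator $\chi$ of the allowed parts is periodic, and we extend it periodically to $\Z$. Let $\delta>0$ be its mean value, and let $\rho$ be the density of $R$.

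The \emph{type} of a block is its list of multiplicities, with each free multiplicity $m\geq L$ replaced by its representative modulo $L$ in $[L,2L)$. By (L2) there are finitely many types. A type $b$ determines the number $\ell(b)$ of parts in the block modulo $L$. Let $b_k$ be the type of block $k$, and let $s_k\in\Z/L\Z$ count the parts in the blocks $k,k+1,\dots$.

For $t\leq L$, condition \eqref{eqn_hookrule} depends only on the numbers $\min(m_i,L)$ with $j\leq i<j+L$. The rows of size $j$ contribute $\omega^{j-\lambda'_{j+1}}(\omega^{-1}+\dots+\omega^{-m_j})$ to $Z(\omega)$, which depends only on $j$, $\lambda'_{j+1}$ and $m_j$ modulo $L$. Grouping the values of $j$ into blocks, we obtain a function $\varphi$ with
\begin{equation}\label{eqn_X}
X(\lambda)=\sum_{k\geq0}\varphi(b_{k+1},b_k,s_{k+1}),\qquad\varphi(\emptyset,\emptyset,s)=0 .
\end{equation}
It has the following symmetry.
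\begin{itemize}
\item[(S)] Replacing $s$ by $s+1$ fixes the $H_t$-coordinates of $\varphi(a,b,s)$ and multiplies its $Z(\omega)$-coordinate by $\omega^{-1}$.
\end{itemize}

\subsection{The transfer matrix}
Write $q=e^{-z}$, and for a real vector $u$ put
\[
F(z,u):=\sum_{\lambda\in\CC}q^{|\lambda|}e^{u\cdot X(\lambda)} .
\]
Let $y$ be a variable, which will be $y_k:=q^{kM}$ in block $k$. The weight $\wt(b)$ of a type $b=(m_1,\dots,m_M)$ is a product of one factor for each $i$. With $Y=yq^i$ and $m=m_i$, this factor is
\[
Y^m\ \ (i\notin R),\qquad(1-Y)Y^m\ \ (i\in R,\ m<L),\qquad\frac{Y^m}{1+Y+\dots+Y^{L-1}}\ \ (i\in R,\ m\geq L).
\]
Thus $\wt(b)$ is the generating function for the contents of type $b$, multiplied by $1-Y$ for each free part size.

A \emph{state} is a pair $(a,s)$, where $s\in\Z/L\Z$ and $a$ is a type that can occur in a block $k\geq1$. Let $T=T(y,u,z)$ be the matrix whose entry from $(a,s)$ to $(b,s+\ell(b))$ is $\wt(b)e^{u\cdot\varphi(a,b,s)}$ if $a,b$ are compatible, and whose other entries vanish. It is analytic near the segment $\mathcal I:=\{(y,0,0):0\leq y\leq1\}$. With $T_k:=T(y_k,u,z)$, equation \eqref{eqn_X} gives
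\begin{equation}\label{eqn_product}
F(z,u)=\prod_{j\in R}\frac1{1-q^j}\cdot\lim_{K\to\infty}(T_K\cdots T_1f)(\emptyset,0).
\end{equation}
Here $f(a,s)$ is the sum of $\wt(b)e^{u\cdot\varphi(a,b,s)}$, taken with $y=1$, over the types $b$ of block $0$ that are compatible with $a$. It is continuous and positive at $u=z=0$.

\begin{lemma}\label{lem_eigen}
On a neighborhood of $\mathcal I$ there are an analytic function $\Lambda>0$ and an analytic vector $r$ with positive entries such that
\[
Tr=\Lambda r,\qquad r(\emptyset,0)=1,\qquad\Lambda(0,u,z)=1 .
\]
At the points of $\mathcal I$ with $y>0$, the eigenvalue $\Lambda$ is simple, and all other eigenvalues have smaller modulus.
\end{lemma}

\begin{proof}
First let $0<y\leq1$ and $u=z=0$. Let $b_*$ be the type whose free multiplicities equal $L$ and whose other multiplicities vanish. It has positive weight, and so does any type obtained from it by adding one allowed part. Hence the state $(b_*,0)$ carries a loop, can be reached from every state, and leads to every state whose type has positive weight. The other states index zero columns. The Perron--Frobenius theorem now gives a simple, strictly dominant eigenvalue with a positive right eigenvector. By simplicity, both extend analytically.

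Near $y=0$ we use the reduction process of \cite[II.2.3]{Kato}. The matrix $T(0,u,z)$ has non-zero entries only from $(a,s)$ to $(\emptyset,s)$, and these equal $1$ when $a=\emptyset$. So it is idempotent of rank $L$. Near the origin, $T$ therefore has an analytic family of $L$-dimensional invariant subspaces. In an analytic basis it acts on them as $I+yB$, where $B=B(y,u,z)$ is analytic.

Let $u=z=0$ and $\omega^L=1$. Then $T$ preserves the space of vectors $(a,s)\mapsto v(a)\omega^s$. At $y=0$ it has rank one on this space, with right eigenvector $v=1$ and left eigenvector the indicator of $\emptyset$. By first order perturbation theory, the corresponding eigenvalue is
\[
\sum_b\wt(b)\omega^{\ell(b)}+O(y^2)=1+M(\delta\omega-\rho)y+O(y^2).
\]
So $B(0,0,0)$ has the $L$ distinct eigenvalues $M(\delta\omega-\rho)$. The one with $\omega=1$ extends analytically, as does its eigenvector. This gives $\Lambda$ and $r$ near the origin, with $r$ close to the all-ones vector. A positive eigenvector of a non-negative matrix belongs to the spectral radius, so the two constructions agree for small $y>0$.
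\end{proof}

For $x>0$ and small $u$, define
\begin{equation}\label{def_A}
\begin{gathered}
\psi(x,u):=\frac1M\log\Lambda(e^{-x},u,0)-\rho\log(1-e^{-x}),\\
A(u):=\int_0^\infty\psi(x,u)\,dx,\qquad A:=A(0).
\end{gathered}
\end{equation}
Since $y^{-1}\log\Lambda$ is analytic near $\mathcal I$, the function $A(u)$ is analytic, and we may differentiate it under the integral sign. Since $r$ is positive,
\begin{equation}\label{eqn_pressure}
\psi(x,u)=\lim_{K\to\infty}\frac1{KM}\log\sum\exp\Big(-x\ell+u\cdot\sum\varphi\Big).
\end{equation}
Here the outer sum runs over the compatible fillings of $K$ consecutive blocks, $\ell$ is the number of parts, and the inner sum runs over these blocks. It follows that $\psi$ is convex in $(x,u)$ and that $\psi(x,0)\geq0$. The proof of Lemma \ref{lem_eigen} shows that $\psi(x,0)\sim\delta e^{-x}$ as $x\to\infty$, so $A>0$.

\subsection{The generating function near $q=1$}

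\begin{proposition}\label{prop_major}
There are constants $C>0$ and $\beta$ such that
\[
F(z,u)=(C+o(1))\,z^{\beta}e^{A(u)/z}\qquad\text{as }(z,u)\to(0,0)\text{ with }z>0 .
\]
\end{proposition}

\begin{proof}
The matrix $P$ with entries $T(\xi,\xi')r(\xi')/(\Lambda r(\xi))$ is stochastic. A subscript $k$ will denote evaluation at $(y_k,u,z)$. Let $\xi_{K+1}=(\emptyset,0),\xi_K,\dots,\xi_1$ be the Markov chain that moves from $\xi_{k+1}$ to $\xi_k$ according to $P_k$. Then
\begin{equation}\label{eqn_chain}
(T_K\cdots T_1f)(\emptyset,0)=\prod_{k=1}^K\Lambda_k\cdot\E\left[\frac{f(\xi_1)}{r_1(\xi_1)}\prod_{k=2}^K\frac{r_{k-1}(\xi_k)}{r_k(\xi_k)}\right].
\end{equation}
We claim that the expectation tends to a positive constant, uniformly for $K\geq z^{-2}$. Let $g(y,\xi)$ be the $y$-derivative of $\log r(\xi)$ on $\mathcal I$. The logarithm of the last product in \eqref{eqn_chain} is
\begin{equation}\label{eqn_gsum}
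\sum_{k=2}^K(y_{k-1}-y_k)\,g(y_k,\xi_k)+o(1).
\end{equation}
This is bounded, and for fixed $\eta>0$ the terms with $y_k<\eta$ contribute $O(\eta)$.

For $0<y\leq 1$, let $\pi_y$ be the stationary distribution of $P(y,0,0)$. Fix $\eta,\varepsilon>0$. By Lemma \ref{lem_eigen} and compactness, there is a $D$ such that every row of $P(y,0,0)^D$ is within $\varepsilon$ of $\pi_y$, for all $y\in[\eta,1]$. Let $(z,u)$ be small and $y_k\geq\eta$. By continuity, the law of $\xi_k$ given $\xi_{k+D},\xi_{k+D+1},\dots$ is within $2\varepsilon$ of $\pi_{y_k}$. So the terms of \eqref{eqn_gsum} with $y_k\geq\eta$ have a sum with mean $\int_\eta^1\pi_y(g(y,\cdot))\,dy+O(\varepsilon)+o(1)$ and variance $O(\varepsilon+Dz)$. It follows that \eqref{eqn_gsum} converges in probability to a constant. Also, $\xi_1$ converges in law to $\pi_1$. The claim follows by bounded convergence.

Next, Euler--Maclaurin summation gives
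\begin{align*}
\sum_{k\geq1}\log\Lambda_k&=\frac1{Mz}\int_0^1\log\Lambda(y,u,z)\frac{dy}y-\frac12\log\Lambda(1,u,z)+O(z)\\
&=\frac1{Mz}\int_0^1\log\Lambda(y,u,0)\frac{dy}y+\text{constant}+o(1).
\end{align*}
Finally, the product over $R$ in \eqref{eqn_product} is asymptotic to a constant times $z^\beta e^{\rho\pi^2/(6z)}$ for some $\beta$ \cite[Chapter 6]{And}, and $-\int_0^\infty\log(1-e^{-x})\,dx=\pi^2/6$.
\end{proof}

\subsection{Bounds on the whole circle}
Let $J:=\lfloor z^{-1/3}\rfloor$, and let $X'$ be the sum of the terms of \eqref{eqn_X} with $k>J$. Then $X'=X+O(z^{-1/3})$, and $X'$ does not depend on the blocks $0,\dots,J$. We will use the elementary inequality
\begin{equation}\label{eqn_cos}
\sum_{l=0}^{I-1}\big(1-\cos(\alpha+l\vartheta)\big)\geq I-\left|\frac{\sin(I\vartheta/2)}{\sin(\vartheta/2)}\right|\gg\min(I,I^3\vartheta^2)\qquad(I\geq2,\ |\vartheta|\leq\pi).
\end{equation}

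\begin{proposition}\label{prop_minor}
Let $z$ be small and $|u|\leq1$. Choose $\lambda\in\CC$ with probability proportional to $q^{|\lambda|}e^{u\cdot X'(\lambda)}$. Then
\[
\big|\E\,e^{i\theta|\lambda|}\big|\leq\exp(-c\,\theta^2z^{-3})+\exp(-c\,z^{-1/6})\qquad(|\theta|\leq\pi).
\]
\end{proposition}

\begin{proof}
A \emph{window} is a run of $4L+1$ consecutive blocks. We use windows numbered $0,\dots,I-1$, with one block between neighbors. Each window is the translate of the previous one by $B:=(4L+2)M$. Suppose that a filling of a window leaves the two end blocks empty, and puts single allowed parts in some non-adjacent blocks. Such a filling is compatible with whatever lies outside the window.

We also use the following fact. If a random variable takes two values differing by $\Delta$, each with probability $\gg1$, then its characteristic function has modulus at most $1-c(1-\cos\theta\Delta)$.

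\emph{Case 1: $|\theta|\leq\pi/(LB)$.} Place $I\asymp1/z$ windows among the part sizes in $[1/z,2/z]$. Condition on all multiplicities outside the windows, and on the number of parts in each window modulo $L$. Each term of \eqref{eqn_X} then depends on at most one window, so the windows are independent. In them $e^{-2}\leq q^j\leq e^{-1}$. Hence each filling of the kind just described has conditional probability $\gg1$, provided that its number of parts has the prescribed residue.

Let the residue in window $l$ be $s\in\{0,\dots,L-1\}$. One such filling has a part in each of the blocks $2,4,\dots,2s$ of the window. A second is obtained by adding a part at a fixed place in each of the blocks $2L+2,2L+4,\dots,4L$. Their sizes differ by $\Delta+lLB$, where $\Delta$ does not depend on $l$. By \eqref{eqn_cos} with $\vartheta=\theta LB$, the conditional characteristic function of $|\lambda|$ has modulus at most $\exp(-c\min(z^{-1},\theta^2z^{-3}))$.

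\emph{Case 2: $\pi/(LB)<|\theta|\leq\pi$.} Place $I\asymp J$ windows among the blocks $1,\dots,J$, starting with block $1$. Condition on the multiplicities outside them. Now $X'$ is fixed and the windows are independent. Within a window, the free multiplicities are geometric variables, independent of each other and of the rest.

Let $j$ be an allowed part in block $2$ or $3$. We claim that window $l$ contributes a factor of modulus at most $1-c(1-\cos\theta(j+lB))$. If $j$ is free, this holds for the factor $(1-Y)/(1-Ye^{i\theta(j+lB)})$, where $Y=q^{j+lB}\geq\frac12$. If $j$ is not free, it holds because the non-free parts in the window form each of the partitions $\emptyset$ and $(j+lB)$ with probability $\gg1$.

If $\theta B$ is at distance at least $I^{-5/4}$ from $2\pi\Z$, then \eqref{eqn_cos} gives the bound $\exp(-cI^{1/2})$. Otherwise $\theta=2\pi a/B+O(I^{-5/4})$ for an integer $a$, and $B\nmid a$ because $|\theta|>\pi/(LB)$. The greatest common divisor of the allowed parts in blocks $2$ and $3$ divides $M$. It therefore divides every allowed part, and it equals $1$ by (L3). So we may choose $j$ with $B\nmid aj$. Then $\theta(j+lB)\equiv2\pi aj/B+O(I^{-1/4})$ modulo $2\pi$ for all $l<I$, and we obtain the bound $\exp(-cI)$.
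\end{proof}

\subsection{A central limit theorem}
Let $A'$ and $A''$ be the gradient and Hessian of $A(u)$ at $u=0$.

\begin{proposition}\label{prop_CLT}
Let $z=1/N=\sqrt{A/n}$. As $n\to\infty$, we have
\begin{equation}\label{eqn_count}
|\CC(n)|\sim\frac{z^{3/2}}{2\sqrt{\pi A}}\,e^{nz}F(z,0).
\end{equation}
For $\lambda$ uniform in $\CC(n)$, the vector $(X-NA')/\sqrt N$ converges, in distribution and with all moments, to the centered Gaussian vector with covariance matrix
\[
\Sigma:=A''-\frac{A'(A')^{\mathsf T}}{2A}.
\]
\end{proposition}

\begin{proof}
Choose $\lambda\in\CC$ with probability $q^{|\lambda|}/F(z,0)$. Put $W=z^{3/2}(|\lambda|-n)$ and $Y=z^{1/2}(X'-NA')$. Replacing $X'$ by $X$ changes $Y$ by $O(z^{1/6})$. We apply Proposition \ref{prop_major} to the quotient $F(z-\tau z^{3/2},z^{1/2}v)/F(z,0)$ and expand the exponent to second order. For all real $\tau$ and $v$, this gives
\[
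\E\,e^{\tau W+v\cdot Y}\to\exp\Big(A\tau^2+\tau\,v\cdot A'+\tfrac12v^{\mathsf T}A''v\Big).
\]
By Vitali's theorem the same holds for complex $\tau$. Fourier inversion gives
\[
z^{-3/2}\,\E\big[e^{v\cdot Y}\mathbf 1_{|\lambda|=n}\big]=\frac1{2\pi}\int_{|\tau|\leq\pi z^{-3/2}}\E\,e^{i\tau W+v\cdot Y}\,d\tau .
\]
By Proposition \ref{prop_minor}, the integrand is $O_v(\exp(-c\tau^2)+\exp(-cz^{-1/6}))$. So the right side tends to
\[
\frac1{2\pi}\int_{\mathbb R}\exp\Big(-A\tau^2+i\tau\,v\cdot A'+\tfrac12v^{\mathsf T}A''v\Big)d\tau=\frac1{2\sqrt{\pi A}}\exp\big(\tfrac12v^{\mathsf T}\Sigma v\big).
\]
The case $v=0$ is \eqref{eqn_count}. Conditioned on $|\lambda|=n$, the partition $\lambda$ is uniform in $\CC(n)$. Dividing by the case $v=0$, we see that the conditional moment generating function of $Y$ tends to $\exp(\frac12v^{\mathsf T}\Sigma v)$ for every $v$. This implies the remaining assertions.
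\end{proof}

\section{The hook spectrum}\label{sec_spectrum}

In this section we express the means and variances that we need in terms of a single function, and we prove Theorem \ref{thm_main}.

\subsection{Construction of $\sigma$}\label{sec_sigma}
Fix $0<y<1$ and $u=z=0$. Then $r(a,s)$ does not depend on $s$. So the stochastic matrix from the proof of Proposition \ref{prop_major} induces a primitive Markov chain on types, whose matrix we again call $P$. Run this chain in its stationary state. Given the types, choose the actual multiplicities of each block with probability proportional to $y^{\ell}$. Then move the origin by a uniformly random element of $\{0,\dots,M-1\}$.

The result is a stationary sequence $(m_j)_{j\in\Z}$. We write $\PP_y$ for its law and $\overline m=\overline m(y)$ for the mean of $m_j$. Its free multiplicities are independent and geometric with ratio $y$.

The law $\PP_y$ does not depend on $L$ or $M$. Indeed, weight the members of $\CC$ with largest part at most $K$ by $y^{\ell(\lambda)}$, and look at the multiplicities around a uniformly random $j\leq K$. By the Perron--Frobenius theorem, their law tends to $\PP_y$ as $K\to\infty$.

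Guided by \eqref{eqn_hookrule}, we put $d_r:=r+m_1+\dots+m_r$ for $r\geq0$, and
\[
h_t(y):=\PP_y\big(t\notin\{d_0,d_1,\dots\}\big),\qquad h_\infty(y):=\frac{\overline m}{1+\overline m},\qquad U_y(w):=\sum_{r\geq0}\E_y\,w^{d_r}.
\]
For $|w|<1$ we have $U_y(w)=\sum_{t\geq0}(1-h_t(y))w^t$.

\begin{lemma}\label{lem_U}
The function $U_y$ is meromorphic on a neighborhood of the closed unit disk. Its only pole in that disk is a simple pole at $w=1$, and $h_t(y)\to h_\infty(y)$ geometrically fast. Moreover, for $\omega=e^{i\theta}\neq1$,
\begin{equation}\label{eqn_S}
S_y(\theta):=\sum_{t\in\Z}\big(h_\infty(y)-h_{|t|}(y)\big)e^{it\theta}=2\re U_y(\omega)-1=\lim_{K\to\infty}\frac1K\,\E_y\bigg|\sum_{r=1}^K\omega^{d_r}\bigg|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_w(a,b):=P(a,b)\,\E[w^{M+\ell}\mid b]$, where $\ell$ is the number of parts in a block of type $b$. We split each interval of indices into complete blocks and two end pieces. This gives
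\begin{equation}\label{eqn_resolvent}
U_y(w)=v_0(w)+v_1(w)^{\mathsf T}(I-P_w)^{-1}v_2(w),
\end{equation}
where the scalar $v_0$ and the vectors $v_1,v_2$ are analytic for $|w|<1/y$. Also, $\E_yw^{d_r}$ decays geometrically whenever $P_w$ has spectral radius less than $1$.

For $|w|\leq1$ we have $|P_w|\leq P$ entrywise. Suppose that $P_w$ has an eigenvalue $\nu$ of modulus $1$. By Wielandt's theorem \cite[Theorem 8.4.5]{HJ}, $P_w$ is then conjugate to $\nu P$ by a diagonal matrix. The loop at $\emptyset$ gives $w^M=\nu$. The cycle from $\emptyset$ to a type with one part and back gives $w^{2M+1}=\nu^2$. Hence $w=1$.

At $w=1$ the eigenvalue $1$ of $P_w$ is simple, with derivative $M(1+\overline m)\neq0$. So $\det(I-P_w)$ has a simple zero there. It follows that $1-h_t(y)$ converges geometrically. Its limit is the density of the set $\{d_r\}$, which is $1/(1+\overline m)=1-h_\infty(y)$.

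The first equality in \eqref{eqn_S} follows by subtracting $(1-h_\infty(y))/(1-w)$ from $U_y$ and using $\re\frac1{1-\omega}=\frac12$. The second follows by expanding the square and using stationarity.
\end{proof}

The last expression in \eqref{eqn_S} shows that $S_y\geq0$. In the language of point processes, $S_y$ is the structure factor of the column positions. We define the hook spectrum by
\begin{equation}\label{def_sigma}
\sigma(\theta):=\int_0^1S_y(\theta)\,\frac{dy}y .
\end{equation}
Since $h_0=0$, the mean of $S_y$ over the circle is $h_\infty(y)$, which is positive and $O(y)$. The mean of $(1-\cos t\theta)S_y(\theta)$ is $h_t(y)$. By Tonelli's theorem, $\sigma$ is integrable, with mean $\gamma_\infty:=\int_0^1h_\infty(y)\,dy/y>0$, and the constants \eqref{def_gamma} satisfy
\begin{equation}\label{eqn_gamma}
\gamma_t=\int_0^1h_t(y)\,\frac{dy}y .
\end{equation}
By the Riemann--Lebesgue lemma, $\gamma_t\to\gamma_\infty$ as $t\to\infty$.

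\begin{example}
For unrestricted partitions $U_y(w)=(1-wy)/(1-w)$. Hence $S_y(\theta)=y$ and $\sigma=1$.
\end{example}

\subsection{Proof of Theorem \ref{thm_main}}
Part (i) follows from \eqref{eqn_count} and Proposition \ref{prop_major}. For the other parts, take $L$ divisible by each of the finitely many $t$ under consideration.

We use a standard fact about primitive finite Markov chains. If the transition matrix is tilted by $e^{u\cdot\varphi}$, then the gradient and Hessian at $u=0$ of the logarithm of its leading eigenvalue are the stationary mean and the asymptotic covariance, per step, of $\sum\varphi$. So the gradient and Hessian of $\psi(x,\cdot)$ are the corresponding quantities per column, at $y=e^{-x}$. By \eqref{eqn_hookrule} and \eqref{eqn_gamma}, the $H_t$-coordinate of $A'$ is $\gamma_t$. Proposition \ref{prop_CLT} now gives (ii), apart from the positivity of the variance.

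To prove positivity, let $u$ be a scalar multiplying $H_t$ alone. Subscripts will denote derivatives at $u=0$. Integration by parts gives $2A=\int_0^\infty x^2\psi_{xx}\,dx$ and $\gamma_t=-\int_0^\infty x\psi_{xu}\,dx$. With $\kappa=\gamma_t/(2A)$, the limiting variance is therefore
\[
A_{uu}-\frac{\gamma_t^2}{2A}=\int_0^\infty\big(\psi_{uu}+2\kappa x\,\psi_{xu}+\kappa^2x^2\psi_{xx}\big)\,dx .
\]
The integrand is non-negative, because $\psi$ is convex. For this $u$, the matrix $T$ preserves the vectors that do not depend on $s$. At $y=0$ it has rank one on them, with right eigenvector $a\mapsto e^{u\cdot\varphi(a,\emptyset,0)}$. An isolated part creates exactly one hook of length $t$. So first order perturbation gives $\psi=\delta e^uy+O(y^2)$, as an analytic function of $y=e^{-x}$ and $u$. For large $x$ the integrand is thus $\delta y((1-\kappa x)^2+O(x^2y))>0$. This proves (ii).

By (S), the function $A(u)$ is invariant under the rotation that multiplies each $Z(\omega)$-coordinate by $\omega^{-1}$. Hence the $Z$-coordinates of $A'$ vanish, and the Gaussian limit in Proposition \ref{prop_CLT} is invariant under this rotation. Let $\mathcal Z(\omega)$ be the limit of $Z(\omega)/\sqrt N$, so that $\mathcal Z(\overline\omega)=\overline{\mathcal Z(\omega)}$. By invariance, $\mathcal Z(\omega)$ is uncorrelated with the limits in (ii), and $\E[\mathcal Z(\omega)\mathcal Z(\omega')]=0$ unless $\omega\omega'=1$. Therefore the $\mathcal Z(e^{i\theta})$ with $0<\theta\leq\pi$ are independent of each other and of the limits in (ii). For $\theta<\pi$, their real and imaginary parts are independent and have equal variance.

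It remains to find these variances. The row and column positions belonging to consecutive blocks fill an interval of integers, and the sum of $\omega^k$ over an interval is bounded. So the sum over the row positions is, up to $O(1)$, minus the sum over the column positions. By \eqref{eqn_S}, its mean square per column tends to $S_y(\theta)$. The matrices $\Sigma$ and $A''$ agree in the $Z$-coordinates, so
\[
\E\,|\mathcal Z(e^{i\theta})|^2=\int_0^1S_y(\theta)\frac{dy}y=\sigma(\theta).
\]
In particular, $\sigma(\theta)$ is finite at these points. Part (iii) and the remaining assertions now follow from Lemma \ref{lem_core} and Proposition \ref{prop_CLT}. \qed

\section{Hooks in identities of Rogers--Ramanujan type}\label{sec_RR}

In this section we prove Theorems \ref{thm_universal} and \ref{thm_classical}. The main point is that the sequence $\gamma_t$ has a small oscillation, from which one can recover the density $\delta$ of the allowed parts.

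Let $\langle\cdot\rangle$ denote the average over $j$ modulo $M$. For $\zeta^M=1$ put $\widehat\chi(\zeta):=\langle\chi(j)\zeta^j\rangle$. Let $\nu_r=\nu_r(j):=\chi(j)+\dots+\chi(j+r-1)$. Then $\langle\nu_t\rangle=\delta t$, and the variance of $\nu_t$ is the periodic function
\begin{equation}\label{eqn_V}
V_t:=\big\langle(\nu_t-\delta t)^2\big\rangle=2\sum_{\zeta\neq1}\frac{|\widehat\chi(\zeta)|^2}{|1-\zeta|^2}\,(1-\zeta^{-t}).
\end{equation}

\begin{proposition}\label{prop_osc}
For every congruence class and every gap class, there are constants $c_0,c_1,c_2$ such that, as $t\to\infty$,
\[
\gamma_t=c_0+\frac{c_1}t+\frac1{t^2}\Big(c_2-\frac{V_t}{2\delta^2}\Big)+o(t^{-2}).
\]
\end{proposition}

We treat the two kinds of class separately.

\subsection{Congruence classes}
Here there is a closed formula.

\begin{lemma}\label{lem_cong}
For a congruence class and every $t\geq 1$, we have
\[
\gamma_t=\bigg\langle\sum_{r=0}^{t-1}\frac{\chi(j+r)}{t-r+\nu_r(j)}\bigg\rangle\geq\frac{\delta(3-\delta)}2-\frac{V_t}{2t^2}.
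\]
\end{lemma}

\begin{proof}
Condition \eqref{eqn_hookrule} holds if and only if
\[
m_j+\dots+m_{j+r-1}<t-r\leq m_j+\dots+m_{j+r}
\]
for some $r\in\{0,\dots,t-1\}$, and this $r$ is then unique. The event requires $\chi(j+r)=1$. Regard each geometric multiplicity as a run of successes ended by a failure, in independent trials with success probability $y$. Put $k=t-r$ and $\nu=\nu_r(j)$. The event says that exactly $\nu$ failures precede the $k$-th success. So its contribution to \eqref{eqn_gamma} is
\[
\int_0^1\binom{k+\nu-1}{\nu}y^k(1-y)^\nu\,\frac{dy}y=\frac1{k+\nu}.
\]
This proves the formula.

For the inequality, use $1/(t-r+\nu_r)\geq1/t+(r-\nu_r)/t^2$. The sum $\sum_r\chi(j+r)(r-\nu_r)$ counts the pairs $i<i'$ in $[j,j+t)$ with $\chi(i)=0$ and $\chi(i')=1$. On average there are equally many pairs with $\chi(i)=1$ and $\chi(i')=0$. So the average of the sum is $\frac12\langle\nu_t(t-\nu_t)\rangle=\frac12(\delta(1-\delta)t^2-V_t)$.
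\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_osc} for congruence classes]
As $r$ runs through the indices with $\chi(j+r)=0$, the number $t-r+\nu_r$ takes the values $t,t-1,\dots,\nu_t+1$. Hence
\[
\gamma_t=\bigg\langle\sum_{r=0}^{t-1}\frac1{t-r+\nu_r}\bigg\rangle-\bigg\langle\sum_{i=\nu_t+1}^t\frac1i\bigg\rangle .
\]
We expand in the quantities $\nu_r-\delta r$, which are bounded and have average zero. The first term is
\[
\sum_{r=0}^{t-1}\left(\frac1{t-(1-\delta)r}+\frac{V_r}{(t-(1-\delta)r)^3}\right)+O(t^{-3}).
\]
Replacing $V_r$ by its mean over a period costs $O(t^{-3})$. By Euler--Maclaurin summation, the first term is then a polynomial in $1/t$ plus $O(t^{-3})$. By the asymptotic expansion of the harmonic numbers, the second term is a polynomial in $1/t$ plus $V_t/(2\delta^2t^2)+O(t^{-3})$.
\end{proof}

\subsection{Gap classes}
Here we locate the poles of $U_y$ for small $y$.

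\begin{proof}[Proof of Proposition \ref{prop_osc} for gap classes]
The matrix $P$ on types is analytic for $y\in[0,1]$. It is primitive for $0<y\leq1$, and at $y=0$ each of its rows is the indicator of $\emptyset$. Its stationary distribution is therefore analytic on $[0,1]$. So $P_w,v_0,v_1,v_2$ in \eqref{eqn_resolvent} are polynomials in $w$ whose coefficients are analytic on $[0,1]$. The proof of Lemma \ref{lem_U} also applies at $y=1$. By compactness, $h_\infty(y)-h_t(y)$ is exponentially small in $t$, uniformly on any interval $[\eta,1]$ with $\eta>0$.

At $y=0$ we have $\det(I-P_w)=1-w^M$. Take $\eta$ small and let $y$ be complex with $|y|\leq\eta$. The zeros of the determinant in $|w|\leq2$ are then simple zeros $w_\zeta(y)$, one near each $M$-th root of unity $\zeta$, with $w_1(y)=1$. For $w$ near the unit circle, the leading eigenvalue of $P_w$ is $w^M(1+M\delta(w-1)y+O(y^2))$. Hence
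\begin{equation}\label{eqn_poles}
w_\zeta(y)=\zeta\big(1+\delta(1-\zeta)y+O(y^2)\big).
\end{equation}
The residue theorem on $|w|=2$ gives
\begin{equation}\label{eqn_residues}
h_\infty(y)-h_t(y)=\sum_{\zeta\neq1}C_\zeta(y)\,w_\zeta(y)^{-t}+E_t(y),
\end{equation}
where $C_\zeta$ and $E_t$ are analytic for $|y|\leq\eta$, and $E_t\ll2^{-t}$ there. Since $U_0(w)=1/(1-w)$, we have $C_\zeta(0)=E_t(0)=0$. In particular, $E_t(y)\ll|y|2^{-t}$.

To find the leading term of $C_\zeta$, we expand the left side of \eqref{eqn_residues} for fixed $t>2M$. Let $p_t$ be the mean number, per column, of pairs of row positions at distance $t$. The integer lying $t$ below a row position is either a row position or a column position, so $p_t+h_t=\overline m$. A pair of row positions at distance $t$ either comes from two consecutive parts that differ by $t-1$, or it requires at least three parts within $t$ consecutive sizes. Thus $p_t=\langle\chi(j)\chi(j+t-1)\rangle y^2+O_t(y^3)$. Also $\overline m=\delta y+O(y^2)$. It follows that
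\[
h_\infty(y)-h_t(y)=p_t-\frac{\overline m^2}{1+\overline m}=y^2\sum_{\zeta\neq1}|\widehat\chi(\zeta)|^2\zeta^{1-t}+O_t(y^3).
\]
Compare the coefficients of $y$, and then those of $y^2$, with \eqref{eqn_residues}. The coefficients coming from $E_t$ are $O(2^{-t})$, and a periodic sequence that tends to zero vanishes. We conclude that $C_\zeta(y)=\zeta|\widehat\chi(\zeta)|^2y^2+O(y^3)$.

Now integrate \eqref{eqn_residues} against $dy/y$ and substitute $y=v/t$. For $\zeta\neq1$, \eqref{eqn_poles} gives $|w_\zeta(y)|^{-t}\leq e^{-cv}$ on $[0,\eta]$. By dominated convergence,
\begin{align*}
t^2(\gamma_\infty-\gamma_t)&=\sum_{\zeta\neq1}|\widehat\chi(\zeta)|^2\zeta^{1-t}\int_0^\infty ve^{-\delta(1-\zeta)v}\,dv+o(1)\\
&=-\frac1{\delta^2}\sum_{\zeta\neq1}\frac{|\widehat\chi(\zeta)|^2}{|1-\zeta|^2}\,\zeta^{-t}+o(1),
\end{align*}
where we used $(1-\zeta)^2=-\zeta|1-\zeta|^2$. The proposition follows from \eqref{eqn_V}.
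\end{proof}

\subsection{Proof of Theorem \ref{thm_universal}}
We use the same $M$ for both classes. Let $m$ bound the multiplicities in $\GG$. By \eqref{eqn_pressure}, with $y=e^{-x}$,
\[
\psi_\GG(x,0)\leq\delta_\GG\log(1+y+\dots+y^m)<-\delta_\GG\log(1-y),\qquad\psi_\KK(x,0)=-\delta_\KK\log(1-y).
\]
The two classes have the same $A$, so $\delta_\GG>\delta_\KK$.

Consider the periodic function $e(t):=V_t(\GG)/\delta_\GG^2-V_t(\KK)/\delta_\KK^2$. Suppose that it is constant. Then \eqref{eqn_V} shows that $|\widehat\chi(\zeta)|^2/\delta^2$ is the same for both classes for each $\zeta\neq1$, and this is trivially so for $\zeta=1$. By Parseval's identity, the sum of these numbers over $\zeta$ is $1/\delta$. This contradicts $\delta_\GG>\delta_\KK$, so $e(t)$ is not constant.

By Proposition \ref{prop_osc}, there are constants $c_0,c_1,c_2$ with
\[
\gamma_t(\KK)-\gamma_t(\GG)=c_0+\frac{c_1}t+\frac{c_2+e(t)/2}{t^2}+o(t^{-2}).
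\]
Choose a residue class modulo $M$ on which $c_2+e(t)/2\neq0$. For all large $t$ in this class, the difference has the sign of the first non-zero number among $c_0$, $c_1$ and $c_2+e(t)/2$. \qed

\subsection{Proof of Theorem \ref{thm_classical}}
In each gap class of Table \ref{tab1}, the parts differ by at least $2$. So $H_1(\lambda)=\ell(\lambda)$ and $H_2(\lambda)\geq\ell(\lambda)-1$. Also $H_t(\lambda)\leq\ell(\lambda)$ for all $t$. Therefore
\[
\gamma_t(\GG)\leq\gamma_1(\GG)=\gamma_2(\GG)\qquad(t\geq1).
\]
Since $h_1=\overline m=-\psi_x$, equation \eqref{eqn_gamma} gives
\[
\gamma_1(\GG)=\psi(0,0)=\lim_{K\to\infty}\frac1K\log\#\{\lambda\in\GG:\lambda_1\leq K\}.
\]
This limit is not affected by conditions on the smallest part or by translating all parts. To compute it, group the part sizes as $\{k\}$ for Rogers--Ramanujan, $\{2k-1,2k\}$ for G\"ollnitz--Gordon, $\{3k+1,3k+2,3k+3\}$ for Schur, and $\{3k-1,3k,3k+1\}$ for Capparelli. The little G\"ollnitz conditions are translates of those of G\"ollnitz--Gordon. After merging the fillings of a group that permit the same fillings of the next larger group, we obtain the transfer matrices
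\[
\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}2&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}2&1&1\\1&1&1\\1&0&0\end{pmatrix},\qquad\begin{pmatrix}1&2&2\\1&1&1\\1&0&0\end{pmatrix}.
\]
Their leading eigenvalues are $\frac{1+\sqrt5}2$, $1+\sqrt2$, $3$ and $3$. This gives the column $\gamma_1(\GG)$ of Table \ref{tab2}.

The values $\gamma_t(\KK)$ for $t\leq3$ come from the formula in Lemma \ref{lem_cong}. For $t\geq4$ we use the inequality in that lemma. For the residues $3,4,5$ modulo $8$, the values of $V_t$ are $0,\frac{15}{64},\frac{11}{16},\frac{71}{64},\frac54$. In the other seven cases, inspection of one period shows that for each $t$ the values of $\nu_t$ lie among three consecutive integers, so that $V_t\leq1$. For $t\geq4$ and $\delta=\frac25,\frac38,\frac13$, we obtain the lower bounds $\frac{13}{25}-\frac1{32}$, $\frac{63}{128}-\frac5{128}$ and $\frac49-\frac1{32}$, respectively. The theorem follows by comparing the entries in each row of Table \ref{tab2}. \qed

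\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & & \multicolumn{4}{c|}{$\gamma_t(\KK)$}\\ \cline{3-6}
Identity & $\gamma_1(\GG)$ & $t=1$ & $t=2$ & $t=3$ & $t\geq4$\\ \hline
Rogers--Ramanujan I & $\log\frac{1+\sqrt5}2$ & $2/5$ & $3/5$ & $19/30$ & $>0.488$\\
Rogers--Ramanujan II & $=0.4812\ldots$ & $2/5$ & $1/2$ & $3/5$ & $>0.488$\\ \hline
G\"ollnitz--Gordon I & & $3/8$ & $9/16$ & $5/8$ & $>0.453$\\
G\"ollnitz--Gordon II & $\frac12\log(1+\sqrt2)$ & $3/8$ & $7/16$ & $1/2$ & $>0.453$\\
Little G\"ollnitz I & $=0.4406\ldots$ & $3/8$ & $1/2$ & $29/48$ & $>0.453$\\
Little G\"ollnitz II & & $3/8$ & $1/2$ & $29/48$ & $>0.453$\\ \hline
Schur & $\frac13\log3$ & $1/3$ & $1/2$ & $19/36$ & $>0.413$\\
Capparelli & $=0.3662\ldots$ & $1/3$ & $5/12$ & $1/2$ & $>0.413$\\ \hline
\end{tabular}
\smallskip
\caption{Hook constants for the identities in Table \ref{tab1}.}\label{tab2}
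\end{table}

\begin{remark}
For Rogers--Ramanujan I and little G\"ollnitz I, the entries with $t\leq2$ agree with the asymptotic formulas in \cite{DKKY}.
\end{remark}

\section{Cores of odd and distinct partitions}\label{sec_cores}

We first compute the two spectra, which settles Theorem \ref{thm_cores} for $t\neq3$. For $t=3$ we need one more term in the asymptotic expansion.

\subsection{Proof of Theorem \ref{thm_cores} for $\mathbf{t\neq3}$}
Under $\PP_y$, and given the shift of the origin, the multiplicities are independent in both classes. For $\DD$ we have $U_y(w)=1/(1-wg)$ with $g=(1+wy)/(1+y)$. For $\OO$ we have $U_y(w)=\frac12(2+w+wg)/(1-w^2g)$ with $g=(1-y)/(1-wy)$. So $\sum_th_t(y)w^t=(1-w)^{-1}-U_y(w)$ equals
\[
\frac{wy}{(1-w)(1+(1+w)y)}\quad\text{for }\DD,\qquad\frac{w(1+w)y}{2(1-w)(1+w-wy)}\quad\text{for }\OO .
\]
By \eqref{eqn_gamma}, the series $\Gamma(w):=\sum_{t\geq1}\gamma_tw^t$ are
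\begin{equation}\label{eqn_Gamma}
\Gamma_\DD(w)=\frac{w\log(2+w)}{1-w^2},\qquad\Gamma_\OO(w)=\frac{(1+w)\log(1+w)}{2(1-w)} .
\end{equation}
By \eqref{eqn_S} we have $\sigma(\theta)=-2\re\Gamma(e^{i\theta})$, where at $\theta=\pi$ we take the limiting values. This proves \eqref{eqn_sigmaEuler}.

\begin{remark}
Expanding \eqref{eqn_Gamma} shows that $\gamma_t(\OO)\geq\frac23>\log2-\frac18\geq\gamma_t(\DD)$ for $t\geq2$. This recovers Theorem \ref{thm_CDH}.
\end{remark}

Both classes have $A=\pi^2/12$. By Theorem \ref{thm_main}, the quotient $2\Delta_t(n)/N$ tends to
\[
D_t:=\sum_{k=1}^{t-1}(\sigma_\OO-\sigma_\DD)\Big(\frac{2\pi k}t\Big).
\]
At $\theta=2\pi/3$ both spectra equal $\pi/(3\sqrt3)$. So $D_3=0$, and both averages of $|\core_3(\lambda)|$ are asymptotic to $\frac23\sqrt n$. Evaluating \eqref{eqn_sigmaEuler} also gives
\[
D_2=-1,\qquad D_4=2\arctan\tfrac13-1<0,\qquad D_5=0.164\ldots,\qquad D_6=0.043\ldots.
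\]

Now let $t\geq7$. The functions in \eqref{eqn_sigmaEuler} extend continuously to $\theta=0$, with values $1$ and $\frac13$. Their means are $\gamma_\infty(\OO)=\log2$ and $\gamma_\infty(\DD)=\frac12\log3$. Their other Fourier coefficients are the numbers $\gamma_\infty-\gamma_k$. Expanding $(1-w)\Gamma_\OO(w)$ and $(1-w^2)\Gamma_\DD(w)$ shows that these are at most $1/(2k^2)$ and $2^{-k}/k$ in absolute value, respectively. Summing the Fourier series over the $t$-th roots of unity, we obtain
\[
D_t\geq t\log\frac2{\sqrt3}-\frac23-\frac{\pi^2}{6t}-\frac2{2^t-1}.
\]
The right side increases with $t$, and it exceeds $0.08$ at $t=7$. \qed

\subsection{Proof of Theorem \ref{thm_cores} for $\mathbf{t=3}$}
Let $w$ be a primitive cube root of unity. For $\CC=\DD$ or $\OO$, define $\Phi_w$ by
\[
\sum_{\lambda\in\CC}q^{|\lambda|}\sum_hw^h=Q(q)\,\Phi_w(q),\qquad Q(q):=\prod_{j\geq1}(1+q^j).
\]
By Lemma \ref{lem_core}, the total size of the $3$-cores has generating function $-Q\cdot(\Phi_w+\Phi_{\overline w})$.

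In column $j\leq k$, the rows of size $k$ have the hook lengths $k-j+m_j+\dots+m_{k-1}+i$ for $1\leq i\leq m_k$. Under the weights $q^{|\lambda|}$ the multiplicities are independent. Put $G_k:=\sum_{j\leq k}w^{k-j+1}\,\E\,w^{m_j+\dots+m_{k-1}}$. Then
\begin{equation}\label{eqn_rec}
\Phi_w(q)=\sum_kp(q^k)\,G_k,\qquad G_1=w,\qquad G_{k+d}=(w+\dots+w^d)+\alpha(q^k)\,G_k .
\end{equation}
Here and below $k$ runs through $1,1+d,1+2d,\dots$, and
\begin{align*}
d&=1,&p(y)&=\frac y{1+y},&\alpha(y)&=\frac{w(1+wy)}{1+y}&&\text{for }\DD,\\
d&=2,&p(y)&=\frac y{1-wy},&\alpha(y)&=\frac{w^2(1-y)}{1-wy}&&\text{for }\OO .
\end{align*}
These identities extend to complex $q$ with $|q|<1$. We write $q=e^{-z}$, now with $z=x+i\theta$ and $x=1/N$.

\begin{lemma}\label{lem_3major}
For $|\theta|\leq x^{4/3}$ we have $\Phi_w(q)=\Gamma(w)/z+C(w)+O(x)$, where
\[
C_\DD(w)=\frac1{18},\qquad C_\OO(w)=\frac{1+w}{1-w}+\frac{w^2}6 .
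\]
\end{lemma}

\begin{proof}
The functions $G(y):=(w+\dots+w^d)/(1-\alpha(y))$ and $\mu(y):=p(y)/(1-\alpha(y))$ are analytic near $[0,1]$. Put $\varepsilon_k:=G_k-G(q^k)$. Then
\begin{equation}\label{eqn_eps}
\varepsilon_{k+d}-\alpha(q^k)\varepsilon_k=G(q^k)-G(q^{k+d})\ll x|q|^k .
\end{equation}
For $k\leq x^{-7/6}$, the argument of $q^k$ is at most $x^{1/6}$ in absolute value, and so $|\alpha(q^k)|\leq1-c|q|^k$. In this range, induction gives $\varepsilon_k\ll x+\prod_{i<k}(1-c|q|^i)$, where $i$ runs through the same progression as $k$. The sum of $|q|^k$ over the remaining $k$ is smaller than any power of $x$. There $|\alpha(q^k)|\leq 1+O(|q|^k)$, so $\varepsilon_k$ stays bounded. The sum $\sum_kc|q|^k\prod_{i<k}(1-c|q|^i)$ telescopes and is at most $1$. Hence $\sum_k|q^k\varepsilon_k|\ll1$.

Multiply \eqref{eqn_eps} by $\mu(q^k)$ and sum over $k$. Since $\mu(q^k)-\mu(q^{k+d})\ll x|q|^k$, we get
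\[
\sum_kp(q^k)\varepsilon_k-\mu(1)\big(w-G(1)\big)=\int_0^1\mu(y)G'(y)\,dy+O(x).
\]
Euler--Maclaurin summation gives
\[
\sum_kp(q^k)G(q^k)=\frac1{dz}\int_0^1p(y)G(y)\frac{dy}y+\Big(\frac12-\frac1d\Big)p(1)G(1)+O(x),
\]
and the first term on the right is $\Gamma(w)/z$. The expansion therefore holds with
\[
C(w)=\Big(\frac12-\frac1d\Big)p(1)G(1)+\mu(1)\big(w-G(1)\big)+\int_0^1\mu(y)G'(y)\,dy .
\]
The integrands for $\DD$ and $\OO$ are
\[
\frac{-w^2y}{(1-w)^2(1+(1+w)y)^3}\qquad\text{and}\qquad\frac{-w^3(1+w)y}{(1-w)^2(1+w-wy)^3}.
\]
We use $\int_0^1y(1+by)^{-3}dy=\frac12(1+b)^{-2}$, together with $(1-w)(2+w)=3$ and $(1-w)^2=-3w$. For $\DD$, the three terms of $C(w)$ are $-\frac w6$, $\frac w9$ and $-\frac{w^2}{18}$. For $\OO$, they are $0$, $\frac{1+w}{1-w}$ and $\frac{w^2}6$.
\end{proof}

\begin{lemma}\label{lem_3minor}
For $x^{4/3}\leq|\theta|\leq\pi$, both $Q(q)$ and $Q(q)\Phi_w(q)$ are $O\big(Q(e^{-x})\exp(-cx^{-1/3})\big)$.
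\end{lemma}

\begin{proof}
The series $Q\Phi_w$ is a sum over pairs $j\leq k$ of terms $O(x^{-2}|q|^k)\prod_{i\neq k}f_i$. Here $f_i=1+w_iq^i$ for $\DD$, while for $\OO$ the index $i$ is odd and $f_i=(1-w_iq^i)^{-1}$. We have $w_i=w$ for $j\leq i<k$, and $w_i=1$ otherwise. Each $|f_i|$ is at most the corresponding factor of $Q(e^{-x})$. For $i\in[1/x,4/x]$, it is smaller by a factor $\exp(-c(1-\cos\arg(w_iq^i)))$.

This range contains an interval of length $\gg1/x$ that avoids $k$ and on which $w_i$ is constant. By \eqref{eqn_cos}, the sum of $1-\cos\arg(w_iq^i)$ over the interval is $\gg x^{-1/3}$, unless $\CC=\OO$ and $\theta$ is within $x^{4/3}$ of $\pm\pi$. In that case $\arg(w_iq^i)=\arg(-w_i)+O(x^{1/3})$. Since $-w_i\neq1$, the sum is then $\gg1/x$. Summing over $j$ and $k$ costs only a power of $x$. The bound for $Q$ follows in the same way, with all $w_i=1$.
\end{proof}

We now complete the proof of Theorem \ref{thm_cores}. Consider
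\[
\Psi(q):=\sum_{n\geq0}|\DD(n)|\Big(\Delta_3(n)-\frac5{18}\Big)q^n .
\]
When we insert Lemma \ref{lem_3major}, the terms in $1/z$ cancel because $\sigma_\OO(2\pi/3)=\sigma_\DD(2\pi/3)$. The constant terms cancel as well, because
\[
-2\re C_\OO(w)+2\re C_\DD(w)=\frac16+\frac19=\frac5{18}.
\]
Hence $\Psi(q)\ll xQ(e^{-x})$ for $|\theta|\leq x^{4/3}$. By Lemma \ref{lem_3minor} and Cauchy's formula, the coefficient of $q^n$ in $\Psi$ is $O(x^{7/3}e^{nx}Q(e^{-x}))$. By \eqref{eqn_count}, $|\DD(n)|\asymp x^{3/2}e^{nx}Q(e^{-x})$. Therefore $\Delta_3(n)=\frac5{18}+O(x^{5/6})$. \qed

\section{Further questions}\label{sec_further}

\subsection{The direction of the bias}
Theorem \ref{thm_universal} does not say which side of an identity is favored, and the second G\"ollnitz--Gordon identity shows that the direction at $t=2$ can vary. At $t=1$, the gap class is favored in Euler's identity and in all of Table \ref{tab1}. Since $\gamma_1(\KK)=\delta_\KK=6A/\pi^2$, one may ask whether $\gamma_1(\GG)>6A/\pi^2$ holds in every identity of Rogers--Ramanujan type. One may also ask whether $\gamma_t(\GG)\neq\gamma_t(\KK)$ for all $t$.

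\subsection{Future directions}
Our theorems concern fixed $t$ and large $n$, and we have not made the range of $n$ effective. Definition \ref{def_local} also leaves out classes in which parts of unbounded multiplicity are constrained, such as those of \cite{KR} and \cite{BDG}. When such parts constrain one another, the leading eigenvalue of the transfer matrix need not stay isolated in modulus at $y=1$. It would be interesting to know for which of these classes Theorem \ref{thm_main} remains true.

\end{document}
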